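\documentclass{amsart}
\usepackage{amssymb,array,a4wide,hyperref}
\newcommand{\SU}{\mathsf{SU}}\newcommand{\SO}{\mathsf{SO}}\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\G}{\mathsf{G}_2}\newcommand{\F}{\mathsf{F}_4}\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\ft}{\mathfrak t}\newcommand{\fa}{\mathfrak a}
\newcommand{\su}{\mathfrak{su}}\newcommand{\so}{\mathfrak{so}}\newcommand{\syp}{\mathfrak{sp}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Herm}{Herm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
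\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Infinitesimally polar actions on compact symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify infinitesimally polar actions on all compact symmetric spaces of higher rank with simple isometry group. Apart from an explicit list of actions of cohomogeneity at most six, they are hyperpolar or almost free. This includes a classification of the non-polar actions of cohomogeneity two on these spaces.
\end{abstract}
\maketitle

\section{Introduction and Results}

An isometric action of a compact Lie group is \emph{polar} if it has a \emph{section}, that is, a connected complete immersed submanifold which meets every orbit and is everywhere perpendicular to the orbits. It is \emph{hyperpolar} if the section is flat, and \emph{infinitesimally polar} if all slice representations are polar. By a theorem of Lytchak and Thorbergsson~\cite{LT}, the last condition characterizes the actions whose orbit space is a Riemannian orbifold. It holds for polar actions, for actions of cohomogeneity at most two, and for \emph{almost free} actions (those with finite isotropy groups).

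Gorodski and Lytchak~\cite{GL} determined the infinitesimally polar actions on spheres, and Gorodski and Kollross~\cite{GK} those on the other compact symmetric spaces of rank one. On irreducible compact symmetric spaces of higher rank, non-trivial polar actions are hyperpolar~\cite{K07,KL} and have been classified~\cite{K02}. For infinitesimally polar actions in higher rank, the only classification we know of is the recent one of Caballero and Rotmeister~\cite{CR} for the group $\Sp(2)$, which covers the space $\Sp(2)/\U(2)$. In addition, Kollross~\cite{K09} listed the actions of cohomogeneity two on the exceptional groups. Here we treat all spaces with simple isometry group, so that the rank one hypothesis in~\cite[Thm.~1.1]{GK} is removed.

\begin{thm}\label{main}
Let $M=G/K$ be a simply connected compact symmetric space of rank at least two, with $G$ simple, and let $H\neq\{1\}$ be a closed connected subgroup of $G$. The action of $H$ on $M$ is infinitesimally polar if and only if it is hyperpolar, or almost free, or orbit equivalent to an action in Table~1 or Table~2. The actions in the tables are not polar.
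\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
 & M & H & \text{Conditions} & C & E & \text{Cohom}\\ \hline
1&\Gr_2(\R^{4m}) & \Sp(m)\cdot A & m\ge2,\ c\ge2 & \Sp(1) & \R^3 & c\\
2&\Sp(n)/\U(n) & \Sp(n-1)\cdot A & n\ge2,\ c\ge2 & \Sp(1) & \R^3 & c\\
3&\SO(2n)/\U(n) & \SO(2n-3)\cdot A & n\ge5,\ c\ge2 & \SO(3) & \R^3 & c\\
4&\SU(2n)/\Sp(n) & \SU(2n-3)\cdot A & n\ge3,\ c\ge2 & \U(3) & \Lambda^2\C^3 & c\\
5&\Gr_2(\R^{4m+1}) & \Sp(m)\cdot A & m\ge2 & \Sp(1) & \R^3 & c+1\\
6&\E_6/\F & \SU(5)\cdot A & - & \U(2) & \C^2 & c+1\\ \hline
\end{array}
\]
\begin{center}\textsc{Table 1}\end{center}
\[
\begin{array}{|c|c||c|c|}\hline
M & H & M & H\\ \hline
\Gr_2(\R^{2m+1}),\ m\ge3 & \U(m) & \SO(10)/\U(5) & \Spin(7)\\
\Gr_2(\R^{17}) & \Spin(9) & \SU(n)/\SO(n),\ n\ge3 & \SU(n-1)\\
\Gr_3(\R^8) & \G & \SU(2n)/\Sp(n),\ n\ge3 & \SU(2n-2)\\
\Gr_4(\R^9) & \Spin(7) & \E_6/\F & \Spin(10)\\
\Gr_2(\C^{2m+1}),\ m\ge2 & \Sp(m) & & \\ \hline
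\end{array}
\]
\begin{center}\textsc{Table 2}\end{center}
In Table~1, $C$ commutes with the first factor of $H$, and $A$ is any closed connected subgroup of $C$, possibly trivial, which acts polarly on $E$, with cohomogeneity $c$. The actions in Table~2 have cohomogeneity two, and $\Spin(7)$ and $\Spin(9)$ act through their spin representations. Real Grassmannians consist of oriented planes.
\end{thm}

Almost free actions occur only if $\rk K<\rk G$, and then $H$ is a torus or has rank one. They are described in Remark~\ref{free}.

\begin{cor}
Let $M$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] An infinitesimally polar action which is neither polar nor almost free has cohomogeneity at most $6$, and at most $4$ if $\rk K=\rk G$. Both bounds are attained. If $G$ is exceptional, such actions exist only on $\E_6/\F$.
\item[(b)] Up to orbit equivalence, the non-polar actions of cohomogeneity two are those in Table~2 and those of cohomogeneity two in Table~1.
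\end{enumerate}
\end{cor}

Some entries were known. Row~2 and the action on $\SU(n)/\SO(n)$ share their orbit spaces with actions on spheres or projective spaces from~\cite{GL,GK}. The entries of cohomogeneity two on $\E_6/\F$ fall under~\cite{K09}.

A large part of the proof rests on the following result. It needs no classification and also holds on simple Lie groups. For polar subactions compare~\cite{K07,K09}, from which we take the idea of restricting the slice representations of a larger group.

\begin{thm}\label{sub}
Let a compact connected group $L$ act almost effectively and hyperpolarly, with cohomogeneity at least two, on a simply connected irreducible compact symmetric space. If a closed connected subgroup $H\subset L$ acts infinitesimally polarly, then $H$ acts almost freely or has the same orbits as $L$.
\end{thm}

The irreducible compact symmetric spaces not covered by Theorem~\ref{main} or by~\cite{GL,GK} are the simple Lie groups of higher rank. We settle $\E_8$ in the Addendum, but we do not solve the general case.

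\begin{quest}
Which actions on the remaining compact simple Lie groups are infinitesimally polar?
\end{quest}

\section{Subactions, weights and indices}

Groups are compact and connected, and $H_x$ denotes the identity component of the isotropy group. If $H\subset L$, then the normal space $\nu_x(Lx)$ is a submodule of the slice representation of $H_x$. We use without comment Dynkin's lists of maximal subgroups~\cite{Dy} and Dadok's classification of polar representations~\cite{D,EH}. Actions of symmetric subgroups are hyperpolar; for their cohomogeneities and slice representations see~\cite{K02} and~\cite[Table~5]{K07}.

\begin{lem}\label{rep}
Consider orthogonal representations of a group $L$.
\begin{enumerate}
\item[(a)] If $V_1\oplus V_2$ is polar, then so are $V_1$ and $V_2$, and every orbit is the product of its two projections.
\item[(b)] If $V$ is irreducible of cohomogeneity at least two, then a subgroup acting non-trivially and polarly on $V$ has the same orbits as $L$. In particular $V$ is then polar.
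\item[(c)] Let $E,E_1,E_2$ be non-zero modules over $\mathbb F\in\{\R,\C,\Q\}$, and suppose that $L$ moves some $\mathbb F$-line in $E$. Let $V_1=\Hom_{\mathbb F}(E,E_1)$, and let $V_2$ be $\Hom_{\mathbb F}(E,E_2)$ or the space $\Herm_0(E)$ of traceless Hermitian endomorphisms. Then $V_1\oplus V_2$ is not polar.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is~\cite[Thm.~4]{D}, and (b) is due to Kollross and Podest\`a~\cite[Thm.~6]{KP}. In (c), map $V_i$ equivariantly to Hermitian endomorphisms of $E$ by $u\mapsto u^*u$ or by inclusion. Modulo scalars, both images contain all projections of rank one. So the real trace of the product is an invariant which is not constant on products of orbits, contrary to (a).
\end{proof}

\begin{lem}\label{const}
Let $H$ act infinitesimally polarly on $M$, and let $N$ be a connected invariant submanifold. Then $H$ acts infinitesimally polarly on $N$. Moreover $H_x$ acts polarly on $\nu_xN$, with a cohomogeneity which does not depend on $x\in N$.
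\end{lem}

\begin{proof}
The slice representation in $M$ is the sum of the slice representation in $N$ and $\nu_xN$. By Lemma~\ref{rep}(a) both are polar, and the cohomogeneity on $\nu_xN$ is that on $M$ minus that on $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{sub}}
The orbit space of $L$ is a Euclidean Coxeter simplex with connected diagram~\cite{TT,Ew}. The preimage $M_F$ of an open face $F$ is a connected submanifold. For $x\in M_F$, the space $\nu_xM_F$ is the non-trivial part of the slice representation of $L_x$. Its irreducible summands correspond to the components of the subdiagram of the walls containing $F$.

Call $F$ \emph{full} if $H_x$ and $L_x$ have the same orbits in $\nu_xM_F$, and \emph{void} if $H_x$ acts trivially there. By Lemma~\ref{const}, neither property depends on $x\in M_F$. Passing to slice representations, we see that both pass from $F$ to the faces whose closure contains $F$.

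If $\nu_xM_F$ is irreducible and $F$ has codimension at least two, then $F$ is full or void by Lemma~\ref{rep}(b). This applies to the intersection of two walls which are adjacent in the diagram. As the diagram is connected, either all walls are full or all are void.

Now let $F$ be arbitrary, with $\nu_xM_F=V_1\oplus\dots\oplus V_r$ decomposed into irreducible summands. Let $v$ be a short regular vector of $\bigoplus_{j\neq i}V_j$. Then $y=\exp v$ lies over a face with normal space $V_i$. This face is full or void, and of the same kind as the walls. By Lemma~\ref{rep}(a), $H_y$ and $H_x$ have the same orbits in $V_i$, and the orbits of $H_x$ are products. Hence all faces are full or all are void.

By~\cite[Cor.~3.2]{Ly}, any two points are joined by a broken geodesic perpendicular to the $L$-orbits. If all faces are void, then $H_x$ fixes every such geodesic issuing from $x$. So $H_x$ does not depend on $x$, and is trivial. If all faces are full, let $\Sigma$ be a section for $L$. Then $\nu_x(Lx)=H_x\cdot T_x\Sigma$ for $x\in\Sigma$, so these broken geodesics cannot leave $H\Sigma$. Thus $H\Sigma$ is the whole space. Therefore $H$ has the same cohomogeneity, and hence the same orbits, as $L$.\qed

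\subsection{Weights}
Put $b(\fl)=\frac12(\dim\fl+\rk\fl)$. Let $V$ be a real module of a torus $S$, and let $\fa\subset\mathfrak s^*$ be a subspace. Write $n_\fa(V)$ for the number of non-zero weights of $V\otimes\C$ in $\fa$, with multiplicity, and $n(V)=\dim V-\dim V^S$. If $T$ is a maximal torus of $H$ and $\fa\subset\ft^*$, let $b(\fa)$ be $\dim\fa$ plus the number of positive roots of $H$ in $\fa$.

\begin{lem}\label{wt}
Let $H$ act infinitesimally polarly on $M$, and let $S$ be a maximal torus of $H_x$.
\begin{enumerate}
\item[(a)] We have $n_\fa(T_xM)\le n_\fa(\h)+2\dim\fa$ for every $\fa\subset\mathfrak s^*$. If $S=T$, this reads $n_\fa(T_xM)\le2b(\fa)$.
\item[(b)] All components of the fixed point set $M^T$ have the same dimension.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a polar representation of a group $L$ with maximal torus $S$ and principal isotropy algebra $\fl_0$. We claim that
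\begin{equation}\label{hr}
n(V)=2b(\fl)-2b(\fl_0).
\end{equation}
(This computes the homogeneity rank of $V$ in the sense of~\cite{Pu}.) Both sides depend only on the orbits. Indeed, $\dim V^S$ is the dimension of the set of orbits with non-zero Euler characteristic, and $\rk\fl-\rk\fl_0$ is a rational homotopy invariant of the principal orbit. By Dadok's theorem we may thus assume that $\g'=\fl\oplus V$ is a Cartan decomposition. If $c$ is the cohomogeneity, then $\dim V=c+\dim\fl-\dim\fl_0$ and $\rk\fl+\dim V^S=\rk\g'=c+\rk\fl_0$. This gives~\eqref{hr}.

Next, the centralizer $Z$ of a subtorus $S'\subset S$ acts polarly on $V^{S'}$. To see this, write $\fl=\mathfrak z\oplus\mathfrak m$ as an $S'$-module, so that $\mathfrak m V^{S'}\perp V^{S'}$. Let $v\in V^{S'}$ be $Z$-regular, and let $u,w\in V^{S'}$ be perpendicular to $\mathfrak zv$, hence to $\fl v$. Since $\fl_v=\mathfrak z_v\oplus\mathfrak m_v$ and $\mathfrak z_vu=0$, we have $w\perp\fl_vu$. So $u$ and $w$ lie in one section of the slice representation at $v$, which is a section of $V$. Hence $w\perp\mathfrak zu$, as required.

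For (a) we may assume that $\fa$ is spanned by weights. Let $V$ be the slice representation at $x$, and let $S'$ be the subtorus annihilated by $\fa$. Applying~\eqref{hr} to $(Z/S',V^{S'})$ gives $n_\fa(V)\le n_\fa(\h_x)+2\dim\fa$. Now use $T_xM=\h/\h_x\oplus V$. If $S=T$, then~\eqref{hr} gives $n(T_xM)=2b(\h)-2b(\h_0)$, where $\h_0$ is the principal isotropy algebra. This proves (b).
\end{proof}

\subsection{Indices}
Normalize the metric of the simple algebra $\g$ so that long roots have squared length $2$. For a module $V$ put $q_V(X)=-\frac12\tr(X^2|_V)$. For a subalgebra $\fl$, let $\eta(\fl)$ be the maximum of $q_\fl(X)$ over the unit vectors $X\in\fl$. This is the largest ratio of dual Coxeter number to Dynkin index among the simple ideals of $\fl$, and it is $0$ if there are none. Both $\eta$ and $b$ are monotone under inclusion. The next lemma adapts the trace argument of Andreev, Vinberg and Elashvili~\cite{AVE}.

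\begin{lem}\label{ind}
Let $H$ act on a homogeneous space $G/K$, with principal isotropy algebra $\h_0$.
\begin{enumerate}
\item[(a)] If $\h_0\ne0$, then $\eta(\h)+\eta(\fk)\ge\eta(\g)$. The inequality is strict if $\h_0$ is not abelian.
\item[(b)] If the action is infinitesimally polar and not almost free, then $\eta(\h)+\eta(\fk)\ge\eta(\g)-\delta$. Here $\delta\le2$ is the largest squared length of a weight of $K$ on $\g/\fk$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the slice representation at $x$. Computing the trace on the tangent space in two ways gives $q_\g-q_{\g_x}=q_\h-q_{\h_x}+q_\nu$ on $\h_x$. At a regular point $q_\nu=0$, and (a) follows. In (b) we may assume $\h_0=0$. There is a non-trivial polar slice representation, and we take $x$ to be a generic point on a wall of its section. The non-trivial part of $\nu$ then has cohomogeneity one, so it is $(\mathfrak u(1),\C)$ or $(\su(2),\C^2)$. In the first case $q_\nu(X)\le\delta|X|^2$, and in the second $q_\nu\le q_{\h_x}$.
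\end{proof}

We call the defining representations of $\su(m)$, $\syp(m)$, $\so(m)$, and their twists by automorphisms, \emph{standard}. In $\su(d)$, the standard $\su(d)$, $\syp(d/2)$, $\so(d)$ have $\eta=d$, $\frac d2+1$, $\frac d2-1$.

\begin{lem}\label{small}
Let $W$ be a faithful non-standard irreducible complex representation, of dimension $d$, of a semisimple algebra $\h$. Put $b=b(\h)$, and compute $\eta=\eta(\h)$ in $\su(W)$. In (i)--(iv) assume that $\h$ is simple.
\begin{enumerate}
\item[(i)] We have $2d>b+5$, except for $(\h,d)=(\so(7),8)$.
\item[(ii)] If $W$ is orthogonal, then $d>b+2$, except for $(\g_2,7)$, $(\so(7),8)$, $(\so(9),16)$, $(\syp(3),14)$, $(\mathfrak f_4,26)$.
\item[(iii)] If $W$ is symplectic and $d\ge8$, then $2d>b+8$.
\item[(iv)] We have $\eta<\frac d2-1$. Except for $(\g_2,7)$ and $(\so(7),8)$, also $\eta<\max(1,\frac d2-2)$.
\item[(v)] If $W$ is self-dual, then $2b\le\frac{d^2}8+\frac d2+4$, with the same two exceptions.
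\end{enumerate}
\end{lem}

\begin{proof}
Let $\h$ be simple. If $d\ge\dim\h$, then $\eta\le\frac12$ by~\cite{AVE}, and the claims follow at once. Otherwise $W$ is, up to automorphisms, one of the following~\cite{AVE}: $\Lambda^2$ or $S^2$ of $\su(m)$; $\Lambda^3$ of $\su(6),\su(7),\su(8)$; $\Lambda_0^2$ of $\syp(m)$; $\Lambda^3_0$ of $\syp(3)$; a spin module of $\so(m)$, $m\le14$; or the smallest module of $\g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7$. For these one substitutes the values of $d,b,\eta$. If $\h$ is not simple in (v), then $d=d_1d_2$ with $d_i\ge2$, and $2b\le\sum(d_i^2/2+d_i)$. This bound is largest for $d_1=2$.
\end{proof}

\begin{rmk}\label{free}
The action of $H$ is almost free if and only if no non-zero element of $\ft$ is conjugate into $\fk$. This is impossible if $\rk K=\rk G$. On $\Gr_k(\R^n)$ with $k$ odd and $n$ even, it means that $H$ has rank one and no zero weight on $\R^n$. The other spaces are $\SU(n)/\SO(n)$, $\SU(2n)/\Sp(n)$, $\E_6/\Sp(4)$ and $\E_6/\F$. There a Cartan subalgebra of $\fk$ is the fixed space of the opposition involution. So the condition says that no non-zero $X\in\ft$ is conjugate in $G$ to $-X$, which forces $H$ to be a torus.
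\end{rmk}

\section{The actions in the tables}\label{ex}

Each group $H$ in the tables lies in a group $L$ of cohomogeneity one. Two nested non-transitive hyperpolar actions on $M$ have the same orbits~\cite[Cor.~D]{HL}. So once its cohomogeneity is seen to be at least two, $H$ is not hyperpolar, and hence not polar~\cite{KL}.

Let $N_0,N_1$ be the singular orbits of $L$. Then $M\setminus N_0$ is equivariantly diffeomorphic to the normal bundle of $N_1$. So if the slice representations of $H$ are polar along $N_1$, they are polar on $M\setminus N_0$. We also use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that a normal subgroup is transitive on the unit sphere of $V_1$ and trivial on $V_2$. Then $V_1\oplus V_2$ is polar if and only if $V_2$ is polar, and if and only if the slice representation at a non-zero vector of $V_1$ is polar.
\end{itemize}

\subsection{Rows 1--4}
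Write $H=H_1\cdot A$ and $L=H_1\cdot C$. In rows 2 and 3 we regard points as complex structures $J$. In row~4 we regard them as quaternionic structures $J$, with symplectic forms $\omega$. Define $f\colon M\to E$ in the four rows by, respectively, the values of the three K\"ahler forms on the plane, the last diagonal entry of $J$, the last diagonal $3\times3$ block of $J$, and $\omega|_{\C^3}$. The map $f$ is $C$-equivariant, its image is the closed unit ball, and its fibres are the $H_1$-orbits.

Along $N_1=f^{-1}(0)$ the slice representation is $(A,E)$. The preimage $N_0$ of the boundary has normal space $\Q^{m-1}$, $\C^{n-1}$, $\C^{n-2}$, $\Q^{n-2}$, respectively. The isotropy group of $H_1$ is transitive on the unit sphere of this space and trivial on the rest of the slice. By $(*)$, the action is infinitesimally polar if and only if $(A,E)$ is polar. Its cohomogeneity is $c$.

\subsection{Row 5}
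Here $L=\SO(4m)$. Along the singular orbit $S^{4m-1}$, the slice representation is that of $\Sp(m-1)\times A$ on $\Q^{m-1}\oplus\R^3$. It is polar of cohomogeneity $c+1$. At $x\in\Gr_2(\R^{4m})$, it is the sum of the plane $x$ and the slice representation of row~1. The group $\Sp(m)_x$ induces all rotations of $x$. When the summand $\Q^{m-1}$ is present, this group is transitive on the product of the unit spheres of $x$ and $\Q^{m-1}$. It is trivial on the rest of the slice. So this representation is polar too.

\subsection{Row 6}\label{e6}
Here $L=\SU(6)\cdot\SU(2)$. One singular orbit is $N_0=\SU(6)/\Sp(3)$, with slice representation $(\Sp(3)\cdot\SU(2),\Q^3)$. The other is the manifold $N_1=\SU(6)/\SU(4)$ of orthonormal $2$-frames in $\C^6$. On it $\SU(2)$ acts from the right, and $\SU(4)$ acts on the normal space $\R^6$ as $\SO(6)$.

The last row of a frame identifies $N_1/\SU(5)$ with the unit ball of $E=\C^2$. Over the interior, the isotropy group of $\SU(5)$ is $\SU(3)$, which is transitive on $S^5\subset\R^6$. Over the boundary it is $\SU(4)$, which is transitive on $S^7\times S^5\subset\C^4\oplus\R^6$. In both cases the rest of the slice is a slice representation of $A$ on the ball or its boundary. So the slice representations along $N_1$ are polar if and only if $(A,E)$ is polar, and the cohomogeneity is $c+1$. Finally, $\SU(5)$ is transitive on $N_0$ with isotropy group $\Sp(2)$. Thus $(*)$ applies to $\Q^3=\Q^2\oplus\Q$.

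\subsection{Table 2}
It suffices to check that the cohomogeneity is two. Suppose $H\subset\SO(n-1)$ is transitive on $S^{n-2}\ni v$. Then its cohomogeneity on $\Gr_k(\R^n)$ is one more than that of $H_v$ on $\Gr_{k-1}(T_vS^{n-2})$. In the four real Grassmannians, $(H_v,T_vS^{n-2})$ is $(\U(m-1),\R\oplus\C^{m-1})$, $(\Spin(7),\R^7\oplus\R^8)$, $(\SU(3),\R^6)$, $(\G,\R^7)$, and the latter cohomogeneity is one. We may replace $\U(m)$ by $\SU(m)$.

On $\Gr_2(\C^{2m+1})$, both $\Sp(m)$ and $\Sp(m)\cdot\U(1)$ have the orbit $\C P^{2m-1}$. Their slice representations on $\C\oplus\Q^{m-1}$ have cohomogeneity two.

On $\SO(10)/\U(5)$, the groups $\SO(8)$ and $\SO(8)\times\SO(2)$ have cohomogeneity one. Their principal isotropy groups project to $\U(3)$ and $\U(3)\times\U(1)$ in $\SO(8)$. These have cohomogeneity one on $\Spin(8)/\Spin(7)=S^7\subset\C\oplus\C^3$. So $\Spin(7)$ and $\Spin(7)\times\SO(2)$ both have cohomogeneity two.

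The group $\SU(n-1)$ has the same orbit space as $\SO(n)$ on $S^{2n-1}$. The orbits of $\SU(2n-2)$ are the fibres of the map $\omega\mapsto\omega|_{\C^2}$ onto a disc. Finally, $\Spin(10)$ has an orbit with slice representation $(\Spin(9),\R\oplus\R^{16})$.

\section{Actions on classical spaces}

From now on $H$ acts infinitesimally polarly and not almost freely, and $T$ is a maximal torus of $H$. We must show that the action is hyperpolar or is in the tables. By Theorem~\ref{sub}, \emph{we are done whenever $H$ lies in a symmetric subgroup of cohomogeneity at least two.}

Let $V$ be the defining representation of $G$. For Grassmannians we take $2\le k\le n/2$. The stabilizer of a splitting of $V$ whose smaller summand has dimension $l$ has the following cohomogeneity:
\begin{itemize}
\item $\min(k,l)$ on $\Gr_k(V)$;
\item $l$ on $\SU(n)/\SO(n)$ and $\Sp(n)/\U(n)$;
\item $\lfloor l/2\rfloor$ on $\SU(2n)/\Sp(n)$ and $\SO(2n)/\U(n)$.
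\end{itemize}
In the ranges considered below, the other symmetric subgroups have cohomogeneity at least two, except for $\U(n/2)$ on $\Gr_k(\R^n)$ and $\Sp(n/2)$ on $\Gr_k(\C^n)$ with $k\le3$. In particular, on a Grassmannian we may assume that $V$ is irreducible, or is the sum of a line and an irreducible module $V'$.

\subsection{Real Grassmannians, $n\ge5$}

\begin{lem}\label{count}
Let $X\in\so(n)$ have rank at least $4$ and a zero on $\Gr_j(\R^n)$, where $2\le j\le n/2$. Let $\mu$ be the multiplicity of an eigenvalue of largest modulus. Then $X$ has a zero at which its rank $r$ on the tangent space satisfies the following. If $j=2$, then $r=2n-2-2\mu$. If $j\ge3$, then $r\ge2n-6$ provided $X$ is singular, and $r\ge2n-4$ provided $X$ has non-zero eigenvalues of different moduli.
\end{lem}

\begin{proof}
Split $\R^n$ into invariant planes and $\ell\le2$ lines in the kernel, so that a zero $x$ is the sum of the $p=\lfloor j/2\rfloor$ planes of highest frequency and at most one line. Then $x^\perp$ is the sum of $p'\ge p$ planes and at most one line. The tangent space is $x\otimes x^\perp$. A pair of planes contributes $4$ to $r$ if the frequencies differ, and $2$ if they are equal and non-zero. This settles $j=2$. For $j=3$ we get $r=3n-6-z-2\mu$, where $z=\dim\ker X$, and the claims follow.

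Let $j\ge4$. If $X$ vanishes on $x^\perp$, then $r\ge4(n-j)\ge2n$. Otherwise every pair of planes and every line contributes at least $2$. Note that $pp'\ge2(p+p')-4$. If the frequencies are not all equal, at least two pairs contribute $4$, so $r\ge2pp'+4+2\ell\ge2n-4$. If they are all equal, then $r\ge2pp'+4\ell\ge2n-8+2\ell$.
\end{proof}

\begin{lem}\label{irr}
If $V=\R^n$ is irreducible, then $H$ is one of $\SO(n)$, $\G$, $\Spin(7)$, $\Spin(9)$, $\SU(m)$, $\U(m)$, or $\Sp(m)\cdot A$ with $A\subset\Sp(1)$, acting transitively on the unit sphere.
\end{lem}

\begin{proof}
Let $W$ be an irreducible summand of $V\otimes\C$, with highest weight $\lambda$. Put $\epsilon=1$ if $V$ is of quaternionic type, and $\epsilon=0$ otherwise. Then $\lambda$ has multiplicity $1+\epsilon$ in $V\otimes\C$. Let $\fa$ be $\ft^*$, or any subspace containing $\lambda$ and a root whose reflection moves the line $\R\lambda$. Let $V_\fa\subset V$ be the subspace corresponding to the weights in $\fa$. We claim that
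\begin{equation}\label{key}
n':=\dim V_\fa\le b(\fa)+2+\epsilon .
\end{equation}
We may assume $n'\ge5$. Let $j_0\in\{2,3\}$ have the parity of $k$, and put $j=\max(j_0,k-n+n')$. Then $2\le j\le n'-2$. Every $j$-plane in $V_\fa$ invariant under a subtorus of $T$ extends to an invariant $k$-plane, by adding planes from $V_\fa^\perp$.

Suppose $T$ has a fixed point. Apply Lemma~\ref{count} on $\Gr_j(V_\fa)\cong\Gr_{n'-j}(V_\fa)$ to a generic $X\in\ft$ on which $\lambda$ is the largest weight. By Lemma~\ref{wt} we get $2n'-4-2\epsilon\le2b(\fa)$.

If $T$ has no fixed point, then $k$ is odd and there is no zero weight. So $3\le j\le n'-3$, and $\rk H\ge2$ by Remark~\ref{free}. The identity component $S$ of $\ker\lambda$ is a maximal torus of the isotropy group at each of its fixed points. A generic $X\in\mathfrak s$ is singular on $V_\fa$. Its rank there is at least $n'/2$, hence at least $4$, because a reflection moves $\R\lambda$. Lemma~\ref{wt} for $\fa/\R\lambda$ now gives $2n'-6\le2b(\fa)-2$. This proves~\eqref{key}.

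Write $\h=\mathfrak z\oplus\h_1\oplus\dots\oplus\h_s$ with $\h_i$ simple and $\dim\mathfrak z\le1$. Correspondingly write $\lambda=\lambda_0+\dots+\lambda_s$. We denote the weights of a standard module by $e_i$ or $\pm e_i$.

Let $s=1$. If $V$ is of real type, then~\eqref{key} and Lemma~\ref{small}(ii) leave the asserted groups, together with $(\syp(3),14)$ and $(\mathfrak f_4,26)$. For these two, take for $\fa$ a plane through $\lambda$ spanned by short roots of type $A_2$. Then $n'=8$ and $b(\fa)=5$, contradicting~\eqref{key}. If $V$ is not of real type, then $2\dim W\le b(\h_1)+3$, so $W$ is standard. It remains to exclude $\mathfrak u(1)\oplus\so(m)$. For $m=3$ the last inequality fails. For $m\ge5$, the span of $\lambda_0,e_1,e_2$ has $(n',b(\fa))=(8,5)$ or $(10,7)$.

Let $s\ge2$, and let $\h_2$ have the largest rank. For $i=1,2$ choose a root $\beta_i$ of $\h_i$ with $\langle\lambda_i,\beta_i\rangle>0$, not proportional to $\lambda_i$ if $\rk\h_i\ge2$. Suppose $\h$ is neither $\su(2)\oplus\h_2$ nor $3\,\su(2)$. Then the span $\fa$ of $\lambda,\beta_1,\beta_2$ has dimension $3$ and contains just two positive roots. It contains the weights $\lambda$, $\lambda-\beta_1$, $\lambda-\beta_2$, $\lambda-\beta_1-\beta_2$ and their negatives. So $n'\ge8(1+\epsilon)$, contradicting~\eqref{key}. For $2\,\su(2)$ and $3\,\su(2)$ we have $n\ge8$ and $n\ge12$, and~\eqref{key} fails for $\fa=\ft^*$.

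Finally let $\h=\su(2)\oplus\h_2$ with $\rk\h_2\ge2$, and $W=\C^a\otimes W_2$. Then $2\dim W_2\le n\le b(\h_2)+5$. Unless $a=2$ and $W_2$ is symplectic, we have $n\ge3\dim W_2$. So $W_2$ is standard, by Lemma~\ref{small}(i). Suppose $H\ne\Sp(m)\cdot\Sp(1)$, and let $\fa$ be the span of $\beta_1,e_1,e_2$. If $W_2$ is the defining module of $\su(m)$ with $m\ge4$, then $n'\ge8$, $b(\fa)=5$ and $\epsilon=0$. In the other cases $n'\ge12$ and $b(\fa)\le8$. Both contradict~\eqref{key}.
\end{proof}

\subsubsection{$V$ irreducible}\label{virr}
The groups $\SO(n)$, $\G$ and $\Spin(7)$ have cohomogeneity at most one. Theorem~\ref{sub} applies to subgroups of $\U(n/2)$ if $k\ge4$. By triality it also applies to subgroups of $\Sp(2)\cdot\Sp(1)$ if $k\ge3$. For $k\le3$ the groups $\U(m)$ and $\SU(m)$ have cohomogeneity one, except for $\SU(3)$ on $\Gr_3(\R^6)=\SU(4)/\SO(4)$, which is in Table~2. For $k=2$, the groups $\Spin(9)$ and $\Sp(m)\cdot\Sp(1)$ have cohomogeneity one, and the other groups $\Sp(m)\cdot A$ form row~1. We exclude the remaining cases.

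Let $k=3$, and let $L$ be $\Sp(m)\cdot\Sp(1)$ with $m\ge3$, or $\Spin(9)$. Take a $3$-plane $x$ inside a quaternionic, respectively octonionic, line. The slice representation of $L$ is the real form of $S^3\C^2\otimes\C^{2l}$ under $\Sp(1)\cdot\Sp(l)$, where $l=m-1$, respectively $l=2$. It is irreducible and not polar. Since $\Sp(l)\subset H_x$, Lemma~\ref{rep}(b) gives a contradiction.

Let $k\ge4$. For $\Sp(m)\cdot\Sp(1)$ with $m\ge3$, let $\fa$ be the span of the root of $\Sp(1)$ and $e_1,e_2,e_3$. Then $n'=12$ and $2b(\fa)=28$. For $\Spin(9)$ let $\fa=\ft^*$, so that $n'=16$ and $2b(\fa)=40$. As above we pass to $j$-planes in $V_\fa$, now with $4\le j\le n'-4$. The weights of the invariant planes are distinct up to sign, and they remain so on $\ker\lambda$. Lemma~\ref{wt} therefore gives $j(n'-j)-1\le2b(\fa)$, which is false.

\subsubsection{$V=\R\oplus V'$}
By Lemma~\ref{const}, $H$ acts infinitesimally polarly on $\Gr_k(V')$ and $\Gr_{k-1}(V')$. It is not almost free on the one with even index. So if $n\ge6$, Lemma~\ref{irr} shows that $H$ is transitive on the sphere of $V'$. For $n=5$ this is clear.

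For $k=2$, Section~\ref{ex} now shows that the action has cohomogeneity one, or is in row~5, in row~2 (as $\Gr_2(\R^5)=\Sp(2)/\U(2)$), or in Table~2. Let $k\ge3$. We go through the groups other than $\SO(n-1)$.
\begin{itemize}
\item Let $H\subset\U(m)$. Take $x$ or $x^\perp$, whichever has even dimension, to be a $T$-invariant complex subspace $E\subset V'$ carrying two different weights. The normal space of the $\U(m)$-orbit is $\Hom_\C(E,\overline{V'\ominus E})\oplus\Hom_\C(E,\C)$. This contradicts Lemma~\ref{rep}(c).
\item The groups $\Spin(9)$ and $\Sp(m)\cdot\Sp(1)$, $m\ge3$, were excluded on $\Gr_k(V')$ in~\ref{virr}.
\item For $\Sp(2)\cdot\Sp(1)$ the fixed points of $T$ are isolated, and $\dim M\ge18>2b(\h)$.
\item For $\G$ and $k=4$, the slice representation at a coassociative plane in $V'$ is twice the standard module of $\SO(4)$. It is not polar.
\item The group $\Spin(7)$ has cohomogeneity one for $k=3$, since $\G$ is transitive on $\Gr_2(\R^7)$.
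\end{itemize}
The two remaining actions are in Table~2.

\subsection{Complex Grassmannians}\label{cplx}
We first show that if two weights of $V$ are simple, then all are. Let the multiplicities be $m_i$. The components of $M^T$ have dimensions $2\sum k_i(m_i-k_i)$, where $\sum k_i=k$. Suppose $m_1\ge2$. Using the two simple weights, we can let $k_1$ run through three consecutive values without changing the other terms. By strict concavity this contradicts Lemma~\ref{wt}(b).

Let $V$ be irreducible, so that all weights are simple. Let $I$ be a set of simple roots, generating the semisimple subalgebra $\h_I$. Suppose the highest weight vector generates an $\h_I$-module of dimension $d_I\ge4$. Some $T$-fixed point contains exactly $j$ of its weight vectors, with $2\le j\le d_I-2$. Lemma~\ref{wt} for the span of $I$ gives
\begin{equation}\label{cx}
2d_I-4\le b(\h_I).
\end{equation}
If $\h$ is not simple and has rank at least $3$, we can choose $\h_I$ of type $3A_1$, $A_1A_2$, $A_1B_2$ or $A_1G_2$, with every factor acting non-trivially. Then $d_I\ge8,6,8,14$ and $b(\h_I)=6,7,8,10$, contradicting~\eqref{cx}. For $\h=2\,\su(2)$, \eqref{cx} leaves only $\SO(4)$. For simple $\h$ we use Lemma~\ref{small}(i). Thus $H$ is $\SU(n)$, $\Sp(n/2)$, $\SO(n)$ or $\Spin(7)\subset\SO(8)$, and we are done.

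Let $V=\C\oplus V'$. By the above for $\Gr_k(V')$, or directly if $n=4$, the semisimple part of $H$ is $\SU(n-1)$, $\SO(n-1)$, $\Spin(7)$ or $\Sp(m)$. The first has cohomogeneity one. In the next two cases let $x=E\otimes\C$, where $E\subset\R^{n-1}$ is a $k$-plane on which its stabilizer in $H$ acts non-trivially. The slice contains $\Hom_\R(E,\R^{n-1}\ominus E)\oplus\Hom_\R(E,\C)$, contradicting Lemma~\ref{rep}(c). The case of $\Sp(m)$ with $k=2$ is in Table~2. If $k\ge3$, take $x$ or $x^\perp$ to be a quaternionic subspace $E\subset V'$, so that $\dim_\Q E\ge2$. The slice contains $\Hom_\Q(E,V'\ominus E)\oplus\Hom_\Q(E,\Q)$, again a contradiction.

\subsection{Quaternionic Grassmannians}
Let $\pm\lambda_1,\dots,\pm\lambda_n$ be the weights of $V=\C^{2n}$. The concavity argument shows that if two of the pairs $\pm\lambda_i$ occur only once, then all do. In that case the fixed points of $T$ are isolated, and
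\begin{equation}\label{qu}
8(n-2)\le\dim M\le2b(\h).
\end{equation}

Let $V$ be irreducible over $\Q$. We may assume $H\not\subset\U(n)$, so $V$ is irreducible over $\C$ and~\eqref{qu} holds. If $\h$ is simple, then $H=\Sp(n)$ by Lemma~\ref{small}(iii). Suppose $\h$ is not simple. If its rank is at most $3$, then~\eqref{qu} leaves only $\su(2)\oplus\syp(2)$ on $\C^8$, which is not symplectic. If its rank is at least $4$, choose $I$ as in~\ref{cplx}. The weights of the $\h_I$-module lie on a proper face of the weight polytope, so no two are opposite. Hence~\eqref{cx} holds again, and we get the same contradiction.

Let $V=\Q\oplus V'$. Suppose $H\subset\Sp(1)\times\U(n-1)$. Let $x=E\otimes_\C\Q$, where $E\subset\C^{n-1}$ is $T$-invariant and carries two different weights. The slice contains $\Hom_\C(E,\overline{\C^{n-1}\ominus E})\oplus\Hom_\C(E,\C^2)$, contradicting Lemma~\ref{rep}(c). Otherwise $V'$ is irreducible over $\C$, and we claim $H\supset\Sp(n-1)$. For $n\ge5$ this follows from the irreducible case for $\Gr_k(V')$. For $n=4$ any other group has $2b(\h)\le12$, contradicting~\eqref{qu}. So the cohomogeneity is one.

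\subsection{$\Sp(n)/\U(n)$, $n\ge3$}
For every choice of signs of the $\lambda_i$, there is a $T$-fixed point with tangent weights $\pm(\lambda_i+\lambda_j)$, $i\le j$. Let $z$ be the number of $\lambda_i$ which vanish. Lemma~\ref{wt} for the line through a non-zero $\lambda_i$ gives $2(z+1)\le4$, so $z\le1$. Taking all $\lambda_i$ non-negative on a generic vector, we get
\[ 2b(\h)\ge n(n+1)-2z. \]
If $H\supset\Sp(n-1)$, the action is in row~2 or has cohomogeneity at most one. We may therefore assume $H\not\supset\Sp(n-1)$, and also $H\not\subset\U(n)$.

Let $n\ge4$. We may assume that $V$ is irreducible over $\C$, or that $V=\Q\oplus V'$ with $V'$ irreducible over $\Q$. Lemma~\ref{small}(v) gives $2b(\h)\le\frac{n^2}2+n+4$, unless $H\subset\Sp(1)\times\U(n-1)$, in which case $2b(\h)\le n^2-n+4$. Both bounds are too small.

For $n=3$ the inequality leaves only $H=\Sp(1)^3$. The invariant submanifold $S^2\times\Sp(2)/\U(2)$ has normal space $\C^2$. The isotropy group acts on it through a torus at some points, and through a group containing $\SU(2)$ at others. This contradicts Lemma~\ref{const}.

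\subsection{$\SO(2n)/\U(n)$, $n\ge5$}
We may assume that $V=V'\oplus V''$, with $V'$ irreducible and $\dim V''\le3$. We may also assume that $V'$ is of real type, since otherwise $H\subset\U(n)$. If $H\supset\SO(V')$, the action is in row~3 or has cohomogeneity at most one. So let $V'$ be non-standard.

The tangent weights at a $T$-fixed point are $\pm(\lambda_i+\lambda_j)$, $i<j$. All signs but one can be chosen freely. With $z$ as before, the line through a non-zero $\lambda_i$ gives $z\le2$. Let the constrained sign belong to a zero weight if there is one, and otherwise to a simple weight of $V$. Such a weight exists because $V'$ has at least two pairs of simple weights. As before we obtain
\[ 2b(\h)\ge n(n-1)-z(z-1). \]
If $V'$ is not the module of $\G$ or $\Spin(7)$, then Lemma~\ref{small}(v) gives $2b(\h)\le\frac{n^2}2+n+4$. Hence $n\le6$ in all cases.

The non-standard modules of real type with $7\le\dim V'\le12$ and $2b>12$ are those of $\G$, $\Spin(7)$, $\Sp(2)\cdot\Sp(1)$ and $\Sp(3)\cdot\Sp(1)$. They have $2b=16,24,16,28$. The inequality thus leaves $n=5$ and $H=\Spin(7)$, $\Spin(7)\times\SO(2)$ or $\G\times\SO(3)$. The first two give the action in Table~2. The third has an isotropy group $\SU(3)\times\SO(2)$ whose slice contains two summands $\C^3$. This contradicts Lemma~\ref{rep}(c).

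\subsection{$\SU(n)/\SO(n)$, $n\ne4$}
By Lemma~\ref{ind}, some simple ideal $\h_1$ has $\eta(\h_1)\ge\frac n2-1$. Let $V_1$ be the sum of the non-trivial $\h_1$-submodules of $V$; it is $H$-invariant. The number $1/\eta$ is additive under direct sums, and $\eta\le d$ for an irreducible module of dimension $d$. Therefore
\begin{equation}\label{red}
\eta(\h_1)\le\tfrac14\dim V_1\quad\text{if $V_1$ is reducible under $\h_1$.}
\end{equation}
So $V_1$ is irreducible, and it is standard by Lemma~\ref{small}(iv). We may assume $\dim V_1\ge n-1$. Then $H$ is $\SU(n)$, a symmetric subgroup, or $\SU(n-1)$, unless $\h_1=\syp(m)$ with $n=2m+1\ge5$. In that case there is an isotropy group $\U(m)$ whose slice contains $\Herm_0(\C^m)\oplus\C^m$. This contradicts Lemma~\ref{rep}(c).

\subsection{$\SU(2n)/\Sp(n)$, $n\ge3$}\label{aii}
The tangent space at a quaternionic structure $J$ consists of the traceless Hermitian $\Q$-linear endomorphisms. Lemma~\ref{ind}, with $\delta=1$, gives a simple ideal $\h_1$ with $\eta(\h_1)\ge n-2$. Define $V_1$ as above, and put $d=\dim V_1$ and $V_2=V_1^\perp$. By~\eqref{red} and Lemma~\ref{small}(iv), one of the following cases occurs.

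\subsubsection{$\so(d)$ with $d\ge2n-2$, or $\g_2$ or $\mathfrak{spin}(7)$ with $n=4$, or $\su(2)\subset\so(4)$ with $n=3$}
If $d=2n$, then $H\subset\SO(2n)$ and we are done. Otherwise let $E=\C^{n-1}$, and take a point fixed by $\U(E)\subset\SO(2n-2)\subset\SO(d)$. The normal space to the orbit of the normalizer of $\SO(d)$ contains $\Herm_0(E)\oplus\Hom_\C(E,E')$, with $\dim E'=2n-d$. We can arrange that $\SU(E)\subset H$. This contradicts Lemma~\ref{rep}(c).

\subsubsection{$\su(n)$ with $n=3,4$, acting on $W\oplus W^*$ or $W\otimes\C^2$, where $W=\C^n$}
In the first case $H\subset\Sp(n)$. In the second, $H\subset L=\SU(n)\cdot\SU(2)$. Write $W=E\oplus W'$ with $\dim E=2$. On $E\otimes\C^2$ let $J$ be the product of a quaternionic and a real structure. On $W'\otimes\C^2$ let it be the product of a real and a quaternionic structure. The component of $\omega$ in $\Lambda^2W\otimes S^2\C^2$ determines $E$. So $L_J$ is locally $\SU(E)$ times a torus. The $\SU(E)$-module $T_JM$ contains $\Herm_0(E)$, while $\fl/\fl_J$ does not. The $E$-isotypic parts of these two modules have real dimensions $8(n-2)$ and $4(n-2)$. So Lemma~\ref{rep}(c) applies to the normal space, a contradiction.

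\subsubsection{$\syp(d/2)$, $d\ge4$}
We are done unless $d=2n-2$. In that case consider the orbit of $\mathsf S(\U(d)\times\U(2))$ consisting of those $J$ which preserve $V_1$. Its normal space is $\Hom_\Q(V_1,V_2)$. At a point fixed by $\Sp(n-1)$, the cohomogeneity on this space is one. At a generic point, $H_J$ preserves a splitting of $V_1$ into quaternionic lines. This contradicts Lemma~\ref{const}.

\subsubsection{$\su(d)$}
If $d\ge2n-3$, then Section~\ref{ex} shows that the action has cohomogeneity at most one, or is in row~4 or Table~2. (For $d=2n-2$, the group $\U(2)$ acts on the disc through the determinant.) If $4\le d\le2n-4$, we are done. So let $d\in\{2,3\}$ and $e=\dim V_2\ge4$. Put $r=\lfloor e/2\rfloor$.

Consider the structures $J$ which preserve a complex plane $P\subset V_1$. Such a $J$ also preserves a subspace $P'\subset V_2$ of dimension $2r$, and the slice contains $\Hom_\Q(P,P')$. We have $\SU(P)\subset H_J$. If $H_J$ acted on $P'$ through a torus, this module would be a sum of $r\ge2$ modules $\Hom_\C(P,\C)$, contradicting Lemma~\ref{rep}(c). The pair $(P',J|_{P'})$ is arbitrary. Hence the sum $\h'$ of the other simple ideals of $\h$ has non-abelian principal isotropy on $\SU(e)/\Sp(r)$. Lemma~\ref{ind}(a) gives $\eta(\h')>e-r-1=n-2$.

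All the preceding arguments now apply to a second simple ideal. We may therefore assume that it is $\su(d')$, with $d'\in\{2,3\}$ and $2n-d'\ge4$. Then $V$ is the sum of three invariant subspaces of dimension at least two, the first being $V_1$. Choose $J$ such that their maximal $J$-invariant subspaces $P_1,P_2,P_3$ are all non-zero. The slice contains
\[ \Hom_\Q(P_1,P_2)\oplus\Hom_\Q(P_2,P_3)\oplus\Hom_\Q(P_3,P_1). \]
The real trace of $u_3u_2u_1$ is a non-zero invariant. But $-u_1$ lies in the $\SU(P_1)$-orbit of $u_1$, so the orbits are not products. This contradicts Lemma~\ref{rep}(a).

\section{Actions on exceptional spaces}

On these spaces all symmetric subgroups have cohomogeneity at least two, with the following exceptions. One is $\Spin(9)$ on $\F/\Sp(3)\cdot\Sp(1)$. The others are the pairs in $\E_6$ formed by $\F$ and one of $\SU(6)\cdot\SU(2)$, $\Spin(10)\cdot\U(1)$.

\subsection{The case $\rk K=\rk G$}

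\begin{lem}
No root of $G$ vanishes on $\ft$. Consequently $\dim M\le2b(\h)$.
\end{lem}

\begin{proof}
Extend $T$ to a maximal torus of $G$. At each fixed point of the latter, call a root \emph{odd} if it is a tangent weight. This defines a $\mathbb Z_2$-grading of the root system, and the Weyl group permutes these gradings. Each root is odd for at least $\frac37$ of them. Indeed, the proportion is $\dim M/(\dim G-\rk G)$ in type $E$, and is $\frac12$ or $\frac23$ for $\F$ and $\G$.

Suppose some root vanishes on $\ft$. The roots of that length form an irreducible simply laced system. So there are roots $\alpha,\beta$ generating a system $A_2$, with $\alpha|_\ft=0\ne\beta|_\ft$. Let $\fa=\R\beta|_\ft$. Among the roots whose restriction lies in $\fa$, let $\Psi$ be the irreducible component containing $\alpha$ and $\beta$. Let $\Psi'$ be the set of positive roots of $\Psi$ which do not vanish on $\ft$. By Lemma~\ref{wt}, at most two roots of $\Psi'$ are odd at any fixed point. At most one is odd if $\fa$ contains no root of $H$.

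Averaging gives $|\Psi'|\le4$. Now $|\Psi'|$ is the complex dimension of a flag manifold of type $\Psi$. Hence this manifold is $\C P^r$ with $\Psi=A_r$, $r\ge2$, or $\Gr_2(\C^4)$ with $\Psi=A_3$.

Consider the first case. Some grading is non-trivial on the system $A_2$. Using the Weyl group of $A_2$, we can make $\beta$ and $\alpha+\beta$ odd. So $\fa$ contains a root of $H$. The corresponding $\su(2)$ centralizes the kernel of $\fa$. It projects to $\su(r+1)$ with a Cartan element proportional to $i\,\mathrm{diag}(r,-1,\dots,-1)$. This is impossible, since that spectrum is not symmetric.

The second case occurs only in type $E$. There all pairs of orthogonal roots are conjugate. Some such pair is odd, because $\rk M\ge2$. So we can make the two end nodes of $\Psi$ odd. Applying the Weyl group of $\Psi$, we can then make all four roots of $\Psi'$ odd, a contradiction.

The inequality now follows from Lemma~\ref{wt} with $\fa=\ft^*$.
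\end{proof}

The dimension of $M$ is at least $8,28,32,54,112$ for $G=\G,\F,\E_6,\E_7,\E_8$. By Dynkin's lists, the only non-symmetric maximal subgroups with $2b\ge\dim M$ are $\SU(3)\subset\G$, and $\F\cdot\SU(2)\subset\E_7$ when $M=\E_7/\E_6\cdot\U(1)$.

In the first case the inequality forces $H=\SU(3)$, which has cohomogeneity one. In the second it forces $H\supset\F$. But $\F\cdot\SU(2)$ has the irreducible non-polar slice representation $(\F\cdot\SO(2),\R^{26}\otimes\R^2)$. This contradicts Lemma~\ref{rep}(b).

It remains to consider proper subgroups of the symmetric subgroups of cohomogeneity one. A proper subgroup of $\F\subset\E_6$ with $2b\ge32$ lies in $\Spin(9)\subset\Spin(10)\cdot\U(1)$, so we are done. The only proper subgroup of $\Spin(9)\subset\F$ with $2b\ge28$ is $\Spin(8)$. The group $\Spin(9)$ has an orbit $\Gr_4(\R^9)$, with normal space $\Q^2$. Along it, $\Spin(8)$ has the isotropy groups $\Spin(4)\cdot\Spin(4)$ and $\Spin(3)\cdot\Spin(5)$. Their cohomogeneities on $\Q^2$ are two and one. This contradicts Lemma~\ref{const}.

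\subsection{$\E_6/\Sp(4)$}
Lemma~\ref{ind} gives $\eta(\h)\ge12-5-2=5$. The non-symmetric maximal subgroups of $\E_6$ are $\G\cdot\SU(3)$, $\SU(3)^3$, $\G$ and $\SU(3)$. They have $\eta=4,3,\frac43,\frac13$. So $H$ lies in a symmetric subgroup, and we are done.

\subsection{$\E_6/\F$}
Here $\delta=1$, so $\eta(\h)\ge12-9-1=2$. Subgroups of $\F$ and $\Sp(4)$ are covered by Theorem~\ref{sub}. Four maximal subgroups remain.

\subsubsection{$\G\cdot\SU(3)$, $\SU(3)^3$ and their subgroups}
The first group has an orbit $\SU(3)/\SO(3)$, with slice representation $(\G\times\SO(3),\R^7\otimes\R^3)$. As $H$ is not abelian, a circle in $H$ fixes a point of this orbit (Remark~\ref{free}). For the second group, a simple ideal of $\h$ with $\eta\ge2$ lies in one of the three factors. That factor fixes pointwise an orbit with slice representation $(\SU(3)\cdot\SU(3),\C^3\otimes\C^3)$. Both representations are irreducible, almost faithful and not polar. This contradicts Lemma~\ref{rep}(b).

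\subsubsection{$\SU(6)\cdot\SU(2)$ and its subgroups}\label{su6}
We use the notation of~\ref{e6}. The projection $H'$ of $H$ to $\SU(6)$ acts infinitesimally polarly on $N_0$. By~\ref{aii} and Remark~\ref{free}, there are four possibilities.
\begin{itemize}
\item $H'$ is a torus. Then $H$ contains the factor $\SU(2)$, and the normal space $\Q^3$ of $N_0$ contradicts Lemma~\ref{rep}(c).
\item $H'\subset\Sp(3)$. Then $H\subset\F$.
\item $H'\subset\SO(6)$, with the same orbits. Then $H'=\SO(6)$, by dimension. At a generic point of $N_0$ we have $T^3\subset H_x\subset T^3\cdot\SU(2)$. So $n(\Q^3)=12>2b(\h_x)$, contradicting~\eqref{hr}.
\item $H$ has a standard normal subgroup $\SU(V_1)$, with $V_1\subset\C^6$ of dimension $d\ge3$.
\end{itemize}
In the last case, the cohomogeneity is one if $d=6$, and we obtain row~6 if $d=5$. Let $d\le4$. At a frame $x\in N_1$ perpendicular to $V_1$, the group $H_x$ is transitive on $S^5\subset\R^6$. At a frame with $\dim(x^\perp\cap V_1)=2$, it acts through $\SO(4)\times\SO(2)$. This contradicts Lemma~\ref{const}.

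\subsubsection{$\Spin(10)\cdot\U(1)$ and its subgroups}
Suppose $H$ preserves a complex structure or a $4$-dimensional subspace of $\R^{10}$. Then it lies in a subgroup of maximal rank of type $A_4$ or $A_3A_1A_1$. These are conjugate into $\SU(6)\cdot\SU(2)$, so~\ref{su6} applies.

Otherwise a simple ideal of $\h$ with $\eta\ge2$ is one of the following: $\so(p)$ acting on $\R^p$, with $p\in\{5,7,8,9,10\}$; $\g_2$ acting on $\R^p$, with $p=7$; or $\so(5)$ or $\so(7)$ acting on $\R^8$. In the last two cases $H\subset\Spin(8)\cdot T^2$. Triality is induced by an element of $\E_6$, and it reduces them to the first case. If $p=10$, the action has cohomogeneity one or is in Table~2.

Let $p\le9$. The group $\Spin(10)\cdot\U(1)$ has a singular orbit whose isotropy groups are the stabilizers $\Spin(9)$ of the unit vectors $v\in\R^{10}$. The normal space is the spin module $\R^{16}$.
\begin{itemize}
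\item For $p=5$ take $v\perp\R^5$. Then $\Spin(5)\subset H_x\subset\Spin(5)\cdot\Spin(4)$, and $\R^{16}=\Q^2\oplus\Q^2$.
\item For $p=7$ take $v$ generic. Then $\SU(3)\subset H_x\subset\Spin(6)\cdot\Spin(2)$, and $\R^{16}=\C^4\oplus\C^4$.
\item For $p=8$ take $v$ generic. Then $H_x=\Spin(7)$, and $\R^{16}=\R^8\oplus\R^8$.
\end{itemize}
Each of these contradicts Lemma~\ref{rep}(c). For $p=9$, both $\Spin(9)$ and $\Spin(8)$ occur as $H_x$, which contradicts Lemma~\ref{const}. This completes the proof of Theorem~\ref{main}.

\section{Addendum}

The same tools apply to the largest exceptional group.

\begin{thm}
An infinitesimally polar action of a closed connected subgroup $H\subset\E_8\times\E_8$ on $\E_8$ is hyperpolar or almost free.
\end{thm}

\begin{proof}
Assume that the action is not almost free, and let $\h_1,\h_2$ be the projections of $\h$. If one of them is $\mathfrak e_8$, then the action is transitive or conjugate to the action by conjugation. If both lie in symmetric subalgebras, Theorem~\ref{sub} applies. So assume that both are proper and that $\h_2$ lies in no symmetric subalgebra.

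For $X=(X_1,X_2)\in\h_x$, the elements $X_1$ and $X_2$ are conjugate. The trace of $X^2$ on the tangent space is that of $X_1^2$ on $\mathfrak e_8$, and $q_\h(X)\le q_{\h_1}(X_1)+q_{\h_2}(X_2)$. The proof of Lemma~\ref{ind} therefore gives $\eta(\h_1)+\eta(\h_2)\ge28$.

The two symmetric subalgebras have $\eta=18$ and $\eta=14$. The subalgebra $\mathfrak e_6\oplus\su(3)$ has $\eta=12$, and the other maximal subalgebras have $\eta\le9$. It follows that $\mathfrak e_7\oplus\mathfrak e_6\subset\h\subset(\mathfrak e_7\oplus\su(2))\oplus(\mathfrak e_6\oplus\su(3))$. The larger group has the slice representation $(\E_6\cdot\U(2),\C^{27}\otimes\C^2)$, which is irreducible and not polar. Since $\E_6\subset H_x$, this contradicts Lemma~\ref{rep}(b).
\end{proof}

\end{document}
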